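\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\parskip \medskipamount

\title{A Short Proof of Exponential Decay in the\\ Graham-Pollak Problem for Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}

\maketitle

\begin{abstract}
 Let $f_r(n)$ be the size of a smallest partition of the complete $r$-graph on $n$ vertices into complete $r$-partite $r$-graphs, and let $c_r=\limsup_{n\to\infty} f_r(n)/\binom{n}{\lfloor r/2\rfloor}$. Leader and Tan proved that $c_{2d+1}\le (14/15)^{\lfloor d/2\rfloor}+d(14/15)^{\lfloor (d-1)/2\rfloor}$.

 We give a short proof of their theorem that uses no earlier result. It yields the stronger bound $c_{2d+1}\le (d+1)(2/3)^{\lfloor d/2\rfloor}$, and also shows that $c_4\le 2/3$ and that $c_r<1$ for every odd $r\ge 17$.
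\end{abstract}

\emph{Keywords: }Hypergraph, Decomposition, Graham-Pollak

\section{Introduction}

How many complete bipartite graphs does it take to partition the edges of $K_n$? Stars show that $n-1$ are enough, and a theorem of Graham and Pollak~\cite{graham1,graham2} says that fewer never are.

The same question can be asked about $K_n^{(r)}$, the family of all $r$-subsets of an $n$-set. Given disjoint vertex sets $A_1,\dots,A_r$, the $r$-sets with one vertex in each $A_i$ form a complete $r$-partite $r$-graph, which we call a \emph{piece} for short. Write $f_r(n)$ for the least number of pieces that partition $K_n^{(r)}$. If we order the vertices and prescribe the vertices in the even positions of an $r$-set, then each remaining vertex ranges freely over a gap of its own, and we obtain a piece. This \emph{standard construction} gives $f_r(n)\le\binom{n}{\lfloor r/2\rfloor}$, so that
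\[
 c_r=\limsup_{n\to\infty} f_r(n)\Big/\binom{n}{\lfloor r/2\rfloor}
\]
is at most $1$. Alon~\cite{alon} proved that $f_3(n)=n-2$, and that every $c_r$ is positive.

The first bound below $1$ is due to Leader, Mili\'{c}evi\'{c} and Tan~\cite{lmt}. They partitioned $E(K_4)\times E(K_6)$ into $14$ \emph{blocks}, meaning products of two complete bipartite graphs. They amplified this to a partition of $E(K_n)\times E(K_n)$ into at most $(\frac{14}{15}+o(1))n^2$ blocks, and deduced that $c_r\le\frac{14}{15}$ for even $r\ge4$. Leader and Tan~\cite{lt} combined this product bound with a classification of the $r$-sets by their intersections with $k$ large vertex classes. Their main theorem states that, for fixed $d$ and $k$ and as $n\to\infty$,
\begin{equation}\label{eq_lt}
 f_{2d+1}(kn)\le\left(\left(\frac{14}{15}\right)^{\lfloor d/2\rfloor}+d\left(\frac{14}{15}\right)^{\lfloor (d-1)/2\rfloor}+\epsilon_k\right)(1+o(1))\binom{kn}{d},
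\end{equation}
where $\epsilon_k\to0$ as $k\to\infty$. It follows that $c_r\to0$, and that $c_r<1$ for odd $r\ge295$. Babu and Vishwanathan~\cite{bv} lowered $295$ to $113$. Recently Babu~\cite{babu} lowered it to $65$ and replaced $\frac{14}{15}$ by $\frac{11}{12}$, by refining the argument of~\cite{lt} and using a partition of $E(K_4)\times E(K_{17})$ into $44$ blocks found with computer assistance.

Here we prove \eqref{eq_lt} from scratch, with $\frac23$ in place of $\frac{14}{15}$. We need neither a special small partition, nor the product bound, nor the classification of intersection patterns. The proof consists of one explicit formula for $4$-sets and a recurrence that passes from $r-4$ to $r$. The same recurrence gives $c_r<1$ for all odd $r\ge17$. It does not decide whether $c_5<1$, a question raised in~\cite{lmt}.

\section{Main Result}

Our plan is to divide the ordered vertices into short intervals, and to cut each $r$-set at the end of the interval containing its fourth vertex. What lies after the cut is a set of smaller size, to be handled by induction. So the saving has to be made only on the $4$-sets that end in a given interval $B$. We make it by using pieces whose parts contain vertices from both inside and outside $B$. Such pieces are not blocks, and one of them can do the work of two blocks.

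Several ideas come from earlier work. Cutting $r$-sets at the vertex in a prescribed position appears in~\cite[Section 5]{lmt}. That paper also uses blow-ups, and lets the partition of one complete graph depend on an edge of another, as we shall. The idea that a repeated saving on four vertices can pay for the extra vertex when $r$ is odd is that of Leader and Tan~\cite{lt}.

The \emph{cost} of a family of $r$-sets is the least number of pieces that partition it. We write families as polynomials: a vertex is a variable, an $r$-set is the product of its vertices, and a family is the sum of its members. A part $A_i$ stands for the sum of its vertices, so that a piece is a product $A_1\cdots A_r$. Pieces with an empty part are zero and may be discarded. Cost is subadditive over disjoint unions, and submultiplicative over products of families on disjoint vertex sets. We write $C^{(j)}$ for the family of $j$-subsets of $C$, and set $f_0(n)=c_0=1$.

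For disjoint sets $A$ and $B$ of sizes $t$ and $w$, let $h(t,w)$ be the cost of the family of $4$-subsets of $A\cup B$ that meet $B$.

\begin{lemma}\label{lemma_four}
 If $w$ is a power of $2$ and $t$ is a multiple of $w$, then
 \[ h(t,w)\le \left(\tfrac23w+2\right)t+w^3. \]
\end{lemma}

\begin{proof}
 We use induction on $w$, starting from $h(t,1)\le f_3(t)\le t$. For $w\ge2$, split $A$ into \emph{couples} $\{a_i,b_i\}$, $1\le i\le t/2$, and $B$ into couples $\{x_j,y_j\}$, $1\le j\le w/2$. The sets in our family that contain no couple have cost at most $h(t/2,w/2)$: treat each couple as a single vertex, take an optimal partition, and then replace each vertex by its couple.

 For the sets that do contain a couple, let $L_i$ and $R_i$ consist of the vertices of $A$ with index less than $i$ and greater than $i$, respectively. Let $X$ be the set of all the $x_j$, let $X_j=\{x_1,\dots,x_{j-1}\}$, and define $Y$ and $Y_j$ likewise. For all $i$ and $j$, take the pieces
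 \[
  a_i\,x_j\,(b_i+y_j)(L_i+X_j)\qquad\text{and}\qquad b_i\,y_j\,(a_i+x_j)(L_i+Y_j),
 \]
 and for all $i$ take the pieces $a_ib_iR_iB$ and $a_ib_iXY$. This makes $tw/2+t$ pieces. Multiplying out, we find that their sum is
 \begin{align*}
  &\sum_i a_ib_i(L_i+R_i)B\\
  +{}&\sum_i a_ib_i\Big(XY+\sum_j(x_jX_j+y_jY_j)\Big)\\
  +{}&\sum_{i,j} (a_i+b_i)L_i\,x_jy_j\\
  +{}&\sum_{i,j} x_jy_j(a_iX_j+b_iY_j).
 \end{align*}
 The first line lists the sets made of a couple of $A$, a third vertex of $A$ and a vertex of $B$. The second lists those made of a couple of $A$ and any two vertices of $B$. The third lists those made of two vertices from different couples of $A$ and a couple of $B$. The fourth lists distinct sets, each containing a couple and having three vertices in $B$.

 Thus our pieces are disjoint, and consist of sets that meet $B$ and contain a couple. Every such set that they miss has at least three vertices in $B$. Order $B$, and group the missed sets by their first three vertices in $B$. Each group is a piece, since only one vertex varies. Hence
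 \[
  h(t,w)\le \left(\frac w3+2\right)\frac t2+\frac{w^3}{8}+\frac{tw}{2}+t+\binom w3\le\left(\frac23w+2\right)t+w^3. \qedhere
 \]
\end{proof}

\begin{thm}\label{theorem_main}
 For every $d\ge0$ we have
 \[
  c_{2d}\le\left(\frac23\right)^{\lfloor d/2\rfloor}\qquad\text{and}\qquad c_{2d+1}\le(d+1)\left(\frac23\right)^{\lfloor d/2\rfloor}.
 \]
 In particular, \eqref{eq_lt} holds with $\epsilon_k=0$.
\end{thm}

\begin{proof}
 The standard construction covers $d=0$ and $d=1$. For $d\ge2$ we show that
 \begin{equation}\label{eq_rec}
  c_{2d}\le\tfrac23\,c_{2d-4}\qquad\text{and}\qquad c_{2d+1}\le\tfrac23\,c_{2d-3}+c_{2d-4}.
 \end{equation}
 Both bounds then follow by induction, the second because $(d-1)+\frac32\le d+1$.

 Let $r$ be $2d$ or $2d+1$. Fix a power of two $w$, and let $n\to\infty$ through multiples of $w$; implied constants may depend on $r$ and $w$. Divide $\{1,\dots,n\}$ into intervals of length $w$. For each interval $B$, let $A$ and $C$ be the sets of vertices before and after $B$, and let $H_s$ be the family of $s$-subsets of $A\cup B$ with at most three vertices in $A$. Sorting the $r$-sets by the interval $B$ that contains their fourth vertex gives
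 \begin{equation}\label{eq_cut}
  K_n^{(r)}=\sum_B\sum_{s=4}^r H_s\,C^{(r-s)}.
 \end{equation}

 Every $H_s$ has cost $O(n)$, since once the vertices in $B$ are prescribed, what remains is some $A^{(j)}$ with $j\le3$. So the terms with $\lfloor (r-s)/2\rfloor\le d-3$ have total cost $O(n\cdot n\cdot n^{d-3})=o(n^d)$. This leaves $s=4$ and, if $r$ is odd, $s=5$.

 By Lemma~\ref{lemma_four}, the cost of $H_4$ is at most $(\frac23+\frac2w)|A||B|+O(1)$. The cost of $H_5$ is at most $|A||B|+O(1)$, as we see by prescribing the second and fourth vertices, the latter of which lies in $B$. In both remaining cases $\lfloor (r-s)/2\rfloor=d-2$, so $C^{(r-s)}$ has cost at most $c_{r-s}\binom{|C|}{d-2}+o(n^{d-2})$, uniformly in $B$. (For $d=2$ this holds with no error term, as $c_0=c_1=1$.) Finally,
 \[
  \sum_B|A||B|\binom{|C|}{d-2}\le\binom nd,
 \]
 because the term for $B$ counts some of the $d$-sets whose second vertex lies in $B$. Therefore \eqref{eq_cut} gives
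 \[
  f_r(n)\le\left(\Big(\frac23+\frac2w\Big)c_{r-4}+c_{r-5}+o(1)\right)\binom nd,
 \]
 where the term $c_{r-5}$ is present only for odd $r$. Deleting vertices cannot increase cost, so this bound extends from multiples of $w$ to all $n$. As $w$ may be arbitrarily large, \eqref{eq_rec} follows.
\end{proof}

Theorem~\ref{theorem_main} shows that $c_r\to0$ exponentially fast, and that $c_r\le\frac23$ for all even $r\ge4$. For small odd $r$, we do better by applying \eqref{eq_rec} directly.

\begin{corollary}
 For every odd $r\ge17$ we have $c_r\le\frac{26}{27}$.
\end{corollary}

\begin{proof}
 Since $r-5$ is even and at least $12$, Theorem~\ref{theorem_main} gives $c_{r-5}\le\frac{8}{27}$. As $c_{r-4}\le1$, we obtain $c_r\le\frac23+\frac8{27}=\frac{26}{27}$ from \eqref{eq_rec}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{alon} N. Alon, \emph{Decomposition of the complete $r$-graph into complete $r$-partite $r$-graphs}, Graphs and Combinatorics \textbf{2} (1986) 95--100.

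\bibitem{babu} A. Babu, \emph{New bounds on the Graham-Pollak theorem for hypergraphs}, preprint (2026), arXiv:2607.15658.

\bibitem{bv} A. Babu and S. Vishwanathan, \emph{Bounds for the Graham-Pollak theorem for hypergraphs}, Discrete Mathematics \textbf{342} (2019) 3177--3181.

\bibitem{graham1} R.L. Graham and H.O. Pollak, \emph{On the addressing problem for loop switching}, Bell System Technical Journal \textbf{50} (1971) 2495--2519.

\bibitem{graham2} R.L. Graham and H.O. Pollak, \emph{On embedding graphs in squashed cubes}, in: Graph Theory and Applications, Lecture Notes in Mathematics \textbf{303}, Springer, 1972, 99--110.

\bibitem{lmt} I. Leader, L. Mili\'{c}evi\'{c} and T.S. Tan, \emph{Decomposing the complete $r$-graph}, Journal of Combinatorial Theory, Series A \textbf{154} (2018) 21--31.

\bibitem{lt} I. Leader and T.S. Tan, \emph{Improved bounds for the Graham-Pollak problem for hypergraphs}, Electronic Journal of Combinatorics \textbf{25}(1) (2018) P1.4.

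\end{thebibliography}
\end{document}
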